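# Asymptotically tight restricted randomization of strength four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A restricted randomization has strength four if any four units are assigned exactly as under complete randomization. Such a scheme is a 4-design, possibly with repeated blocks, and on $v$ units it needs at least $\binom v2$ allocations. The smallest infinite family we know of uses about four times as many. We construct exact 4-designs that put all but $O(1/v)$ of their probability on fewer than $\binom v2$ allocations, and the rest on $O(v^{5/2})$ allocations. The lower bound is therefore asymptotically sharp when size is measured by Shannon entropy, or by any Rényi entropy of order above $1/3$. Whether it is sharp for the number of distinct allocations remains open.

## 1. A brief history of small designs

Complete randomization of $k$ out of $v$ units draws from $\binom vk$ allocations, but far fewer suffice to reproduce its low-order behavior. A scheme under which any $t$ units have the same joint distribution as under complete randomization is called a $t$-design. Strength two fixes the mean and variance of the difference in means, and underlies valid restricted randomization [Grundy and Healy (1950); Youden (1972)]. Strength four also fixes its skewness and kurtosis, and the variance of the usual variance estimator. Unequal probabilities correspond to repeated blocks, which Wynn (1977) and Foody and Hedayat (1977) used to reduce the number of allocations.

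How small can a design be? Fisher (1940) showed that a 2-design has at least $v$ blocks. Petrenjuk (1968) obtained the bound $\binom v2$ for 4-designs, and Ray-Chaudhuri and Wilson (1975) extended it to every even strength. Wilson (1983), generalizing Mann (1969), showed more: in a 4-design no block has probability above $1/\binom v2$.

Fisher's bound is attained infinitely often. Petrenjuk's is attained, apart from trivial cases, only by the Witt design on 23 points and its complement [Enomoto, Ito and Noda (1979); Bremner (1979)]; see Xiang (2024) for higher strengths. This leaves the question of whether it can be attained *asymptotically*.

General existence theorems [Kuperberg, Lovett and Peled (2017)] give much larger designs. The closest approach known to us is that of Alltop (1969). His designs on $v=2^n+1$ points have $2(4^n-1)\sim4\binom v2$ equally likely blocks.

There is a natural near miss. The words of minimum weight in a Kerdock (1972) code number just under $\binom v2$, but they form only a 3-design [MacWilliams and Sloane (1977), Chapter 15]. On the sphere, Levenshtein (1982) raised the strength of the Kerdock configuration by adjoining the coordinate axes. We borrow this idea of a completion with small total weight. For block designs, however, every added vector must itself be an allocation with the right group sizes, so the axes cannot be used.

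We (a) state the lower bound for a scale of size measures that includes both entropy and the number of blocks, (b) complete the Kerdock 3-design to an exact 4-design, and (c) show that the completion attains the bound asymptotically for every order above $1/3$ on that scale. We do not settle order zero, which is the classical block count.

## 2. Designs of strength four in general

### 2.1. Definitions

Let $V$ be a set of $v$ units. An *allocation* is a vector $x\in\{-1,1\}^V$ with exactly $k$ entries equal to $-1$. For $S\subset V$ write $x_S=\prod_{z\in S}x(z)$.

A distribution $p$ on allocations is a *4-design* if, for all $|S|\le4$, the moment $\mathbb E x_S$ equals its value under complete randomization. When $p$ is rational, clearing denominators gives a $4$-$(v,k,\lambda)$ design with repeated blocks.

The *effective number of allocations* of order $s\in[0,\infty]$ is
$$N_s(p)=\Bigl(\sum_{x:\,p(x)>0}p(x)^s\Bigr)^{1/(1-s)},$$
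defined by limits at $s=1$ and $s=\infty$. Thus $N_0$ counts distinct allocations, $\log N_1$ is the Shannon entropy, and $N_\infty=1/\max p$. The quantity $N_s$ is nonincreasing in $s$, and is constant for uniform distributions such as Alltop's.

### 2.2. The lower bound

The following is Wilson's inequality in this notation. We include the standard proof.

**Theorem 2.1.** *If $2\le k\le v-2$, then every 4-design has $N_s(p)\ge\binom v2$ for all $s$.*

*Proof.* Polynomials of degree at most two, regarded as functions on allocations, form a space of dimension $\binom v2$ [Gottlieb (1966)]. Let $\Gamma$ be its reproducing kernel under complete randomization. By symmetry, $\Gamma(x,x)=\binom v2$ for every allocation $x$. Because $\Gamma(x,\cdot)^2$ has degree at most four,
$$p(x)\,\Gamma(x,x)^2\le\mathbb E_p\,\Gamma(x,\cdot)^2=\Gamma(x,x).$$
Hence $N_s\ge N_\infty\ge\binom v2$. ∎

### 2.3. Verifying exactness

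With unequal groups, only even moments need to be checked.

**Theorem 2.2.** *Suppose $k\ne v/2$. If $\mathbb Ex_S$ is constant over pairs $S$, and constant over quadruples $S$, then $p$ is a 4-design.*

*Proof.* For every allocation and every set $T$,
$$(v-2k)\,x_T=\sum_{z\notin T}x_{T\cup\{z\}}+\sum_{z\in T}x_{T\setminus\{z\}}.$$
Taking $|T|=1$ and $|T|=3$ shows that $\mathbb Ex_S$ depends only on $|S|$ whenever $|S|\le4$. These moments are therefore unchanged by a uniformly random permutation of the units. Such a permutation turns $p$ into complete randomization. ∎

Even moments do not distinguish $x$ from $-x$, so we may ignore overall signs when computing them.

## 3. Designs using Kerdock sets

From now on $r=2^n$, $V=\mathbb F_r^2$, $v=r^2$ and $k=(v-r)/2$. The allocations are then the sign vectors with sum $r$. A quadruple of distinct units is *closed* if its elements sum to zero, and *open* otherwise.

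### 3.1. Moments under Kerdock randomization

Let $B$ be a nondegenerate alternating $\mathbb F_2$-bilinear form on $V$. There are $2v$ quadratic functions $f:V\to\mathbb F_2$ with polar form $B$, and any two differ by an affine function. Each satisfies $\bigl(\sum_z(-1)^{f(z)}\bigr)^2=v$. Exactly $v$ of the vectors $(-1)^f$ are therefore allocations. Let $Q_B$ be the uniform distribution on them.

Averaging over the affine part of $f$ shows that, under $Q_B$, pairs and open quadruples have moment zero. The closed quadruple $z+\{0,\alpha,\beta,\alpha+\beta\}$ has moment $(-1)^{B(\alpha,\beta)}$.

A *Kerdock set* $\mathcal K$ consists of $v/2$ alternating forms, including zero, with all pairwise differences nondegenerate. Such sets exist in every even dimension $2n\ge4$ over $\mathbb F_2$ [Kerdock (1972); MacWilliams and Sloane (1977), Chapter 15]. All nondegenerate alternating forms are linearly equivalent, so each belongs to some Kerdock set.

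For $\alpha\ne0$, the $v/2$ functionals $B(\alpha,\cdot)$, $B\in\mathcal K$, are distinct and vanish at $\alpha$. They are thus all the functionals vanishing at $\alpha$, and
$$\sum_{B\in\mathcal K}(-1)^{B(\alpha,\beta)}=0\qquad(\beta\notin\{0,\alpha\}).\tag{1}$$

Let $p_{\mathcal K}$ be the average of $Q_B$ over the nonzero $B\in\mathcal K$. It is uniform on
$$M=v(v-2)/2<\tbinom v2$$
allocations. By (1), it gives moment $-2/(v-2)$ to closed quadruples and moment zero to pairs and open quadruples. This discrepancy is its only defect.

### 3.2. Size of the completed design

**Theorem 3.1.** *For all sufficiently large $n$ there is a rational 4-design*
$$p=(1-\varepsilon)\,p_{\mathcal K}+\varepsilon\,p',\qquad \varepsilon=\frac{11/2+o(1)}{v},$$
*where $p'$ is a distribution on $O(v^{5/2})$ allocations.*

The proof is in Section 4. The order of $\varepsilon$ cannot be improved: Theorem 2.1 requires $(1-\varepsilon)/M\le1/\binom v2$, that is, $\varepsilon\ge1/(v-1)$.

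**Corollary 3.2.** *For every $s>1/3$, the minimum of $N_s$ over 4-designs with these parameters is $(1+o(1))\binom v2$. In particular, their minimum entropy is $\log\binom v2+o(1)$.*

*Proof.* For $1/3<s<1$, subadditivity and concavity of $u\mapsto u^s$ give
$$\sum_xp(x)^s\le M^{1-s}+\varepsilon^s\,O(v^{5/2})^{1-s}=M^{1-s}\bigl(1+O(v^{(1-3s)/2})\bigr).$$
Larger $s$ follow by monotonicity. The matching lower bound is Theorem 2.1. ∎

## 4. Corrections from the affine plane

We need allocations with large moments on closed quadruples. Characters of $V$ have this property, but the nontrivial ones have sum zero rather than $r$. Changing $r/2$ signs repairs the sum. The difficulty is to do so in few ways while keeping the moments constant on each of the two kinds of quadruple.

Put $h=1/r$, $\theta=1/(r-1)$ and $\psi(c)=(-1)^{\operatorname{Tr}c}$, where $\operatorname{Tr}$ is the trace from $\mathbb F_r$ to $\mathbb F_2$. A *direction* is one of the $r+1$ one-dimensional $\mathbb F_r$-subspaces of $V$, and a *line* is a coset of a direction. For each direction $U$, fix $\mathbb F_r$-linear coordinates $(\xi,y)$ with $U=\{\xi=0\}$. Otherwise, "subspace" and "dimension" refer to $\mathbb F_2$.

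Let $\chi$ be a nontrivial character of $V$, and let $H\subset\ker\chi$ be a subspace with $r/2$ elements. To *flip $\chi$ along $H$*:

1. Choose a uniformly random coset $\Phi$ of $H$.
2. Take whichever of $\pm\chi$ equals $-1$ on $\Phi$.
3. Change its values on $\Phi$ to $+1$.

The result is an allocation.

We use five families of allocations. In each, $U$ is a uniform direction, $c$ is uniform in $\mathbb F_r^*$, and $B_c(\alpha,\beta)=\operatorname{Tr}(c\det(\alpha,\beta))$. All other choices are uniform and independent given $U$ and $c$.

- **P.** Choose a nontrivial $\chi$ that is trivial on $U$, and choose $a,b\in\mathbb F_r$. Flip along $H=\{y=a\xi^2+b\xi\}\cap\ker\chi$.
- **A.** Choose $\chi$ nontrivial on $U$. Flip along $H=U\cap\ker\chi$.
- **B.** Choose a nontrivial $\chi$ that is trivial on $U$. Flip along a subspace $H$ of index two in $U$.
- **R.** Draw $x$ from $Q_{B_c}$. It is constant on one line parallel to $U$ and has sum zero on the others. Reverse its signs on those other lines.
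- **K.** Fix in advance, for each $c$, a Kerdock set containing $B_c$. Choose a form $B\ne0,B_c$ from that set, and draw from $Q_B$.

Families P and K contain $O(r^5)$ allocations, and the other three contain $O(r^4)$.

Closed quadruples are either collinear or not. Open quadruples have four types:

- $L$: all four points are collinear.
- $C$: exactly three points are collinear.
- $T$: no three are collinear, but two opposite sides are parallel.
- $G$: none of these holds.

**Theorem 4.1.** *In each family, all pairs have the same moment, and the moment of a quadruple depends only on its type.*

*(a) An open quadruple has moment $m_0+\Delta/(2r(r+1))$. Here $m_0=-(1-4h)/(v-1)$ for* P, A *and* B*, $m_0=0$ for* R *and* K*, and $\Delta$ is as follows.*

| | $G$ | $T$ | $C$ | $L$ |
|---|---|---|---|---|
| P | $h^2(2-78\theta)$ | $-8\theta+16h^2(1-3\theta)$ | $12h^2(1-3\theta)$ | $2h-24\theta+18h\theta$ |
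| A | $0$ | $-8\theta$ | $0$ | $2-6\theta$ |
| B | $-12\theta(1-\theta)$ | $4(1-\theta)(1-2\theta)$ | $-2\theta(5-3\theta)$ | $6-2\theta$ |
| R | $16\theta$ | $0$ | $-4(1-3\theta)$ | $0$ |
| K | $0$ | $0$ | $0$ | $0$ |

*(b) Closed quadruples have moment $1+O(h)$ in* P *and $O(h^2)$ in* K*. Let $e$ be the moment of a collinear closed quadruple minus that of a noncollinear one. Then*
$$e_{\rm P}=O(h^4),\qquad e_{\rm A},\,e_{\rm B}=O(h^2),\qquad e_{\rm R}=1+O(h),\qquad e_{\rm K}=-(2+o(1))h^2.$$

The computation is given in the Appendix.

*Proof of Theorem 3.1.* Give P, A, B, R and K the weights $1$, $hw_A$, $hw_B$, $h^2w_R$ and $w_K$, respectively.

We first equalize the open types, on which K has no effect. Equate the weighted total of $\Delta$ in columns $T$, $C$ and $L$ with that in column $G$. Divide the three equations by $h$, $h^2$ and $h$, respectively. As $r\to\infty$, their coefficients converge to those of
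$$-8+4w_B=0,\qquad 10+2w_B-4w_R=0,\qquad -22+2w_A+6w_B=0.$$
This system is nonsingular, with solution $(w_A,w_B,w_R)=(5,2,7/2)$. For large $r$, the exact system therefore has a positive rational solution converging to this one.

Next we equalize the two closed types. By part (b), the first four families contribute $(7/2+o(1))h^2$ to the weighted total of $e$. A positive rational weight $w_K=7/4+o(1)$ cancels this.

The resulting measure has total mass $11/4+o(1)$. It gives a common value $m_{\rm open}=o(1)$ to all open quadruples, and a common value $m_{\rm closed}=1+o(1)$ to all closed ones. Add $p_{\mathcal K}$ with weight
$$\mu=\frac{v-2}{2}\,(m_{\rm closed}-m_{\rm open})=(1+o(1))\frac v2.$$
All quadruples now have the same moment, and so do all pairs. After normalization, Theorem 2.2 gives a 4-design. The five families carry probability $(11/2+o(1))/v$ and contain $O(r^5)=O(v^{5/2})$ allocations. ∎

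## 5. Discussion

### 5.1. Alternatives for reducing the number of allocations

If group sizes may vary, the whole Kerdock code already gives independent assignments to any five units. The correction in Section 4 is the price of fixing the group sizes.

Alltop's designs remain preferable when the number of distinct allocations is what matters, because they have $O(v^2)$ where ours have $O(v^{5/2})$. For every $s>1/3$, however, ours have asymptotically a quarter of their effective size relative to $\binom v2$, and no further constant factor can be saved.

### 5.2. Extensions and limitations

The construction requires $v=4^n$ and $k=(v-\sqrt v)/2$, or the complementary size. It uses unequal probabilities, and we have not computed how large $n$ must be.

We make no claim for orders $s\le1/3$. In particular, we do not know whether nontrivial 4-designs with $(1+o(1))\binom v2$ distinct blocks exist. Theorem 3.1 does restrict how their nonexistence could be proved: no argument that tolerates discarding a vanishing fraction of the probability can improve the constant in Petrenjuk's bound.

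## 6. Conclusion

Matching complete randomization to fourth order requires entropy at least $\log\binom v2$. For infinitely many $v$, this much entropy is asymptotically enough. One draws from a Kerdock 3-design almost always and, with probability of order $1/v$, from five explicit correcting families.

## Appendix

*Proof of Theorem 4.1.* The probability that a uniform index-two subspace of an $r$-element space contains a given $j$-dimensional subspace is $g_j=(2^{-j}r-1)/(r-1)$. Thus
$$g_1=(1-\theta)/2,\qquad g_2=(1-3\theta)/4,\qquad g_3=(1-7\theta)/8.$$

**Geometry of open quadruples.** Let $S$ be open, with sum $w$. Its differences span a three-dimensional subspace $W$. The six pairs in $S$ have as differences the six vectors $\delta\in W\setminus\{0,w\}$. The four triples have as difference spaces the four two-dimensional subspaces $\Pi\subset W$ not containing $w$.

Type $L$ means that $W$ lies in a direction. Otherwise at most one two-dimensional subspace $\Lambda\subset W$ lies in a direction, because any two such subspaces share a nonzero vector. Type $G$ means there is no such $\Lambda$, type $T$ means $w\in\Lambda$, and type $C$ means $w\notin\Lambda$. The number of $\delta$ parallel to $w$ is $0,2,0,6$ for types $G,T,C,L$, respectively.

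**Flipped characters.** In each of P, A and B, the character $\chi$ is marginally uniform on the nontrivial characters. Hence $\mathbb E\chi(w)=-1/(v-1)$. For a set $S$ of even size and sum $w$,
$$x_S=\chi(w)\prod_{z\in S}\bigl(1-2\cdot\mathbf 1_\Phi(z)\bigr).$$
A nonempty set lies in $\Phi$ with conditional probability $h/2$ if its differences lie in $H$, and zero otherwise. Expanding the product gives the form stated in part (a), with
$$\Delta=4\sum_\delta t(\langle\delta\rangle)-8\sum_\Pi t(\Pi)+16\,t(W),\qquad t(J)=(r+1)\,\mathbb E\bigl[\chi(w)\mathbf 1\{J\subset H\}\bigr].\tag{2}$$

In P and B, the conditional mean $e_U(z)=\mathbb E[\chi(z)\mid U]$ equals $1$ for $z\in U$ and $-\theta$ otherwise. Therefore $\sum_Ue_U(z)=-\theta$ for $z\ne0$.

**Family P.** Let $J$ have dimension $j\le2$. It lies on the graph $y=a\xi^2+b\xi$ with probability $h^j$ if $J\cap U=0$, and with probability zero otherwise. For $j=2$ this uses $\xi_1\xi_2(\xi_1+\xi_2)\ne0$ for the $\xi$-coordinates of a basis. Thus, for $w\notin J$,
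$$t(J)=(h/2)^j\sum_{U:\,U\cap J=0}\ \sum_{z\in w+J}e_U(z).$$

If $J$ lies in a direction $U_0$, this equals $-h^{j-1}\theta$ when $w\in U_0$, and zero otherwise.

If $J=\Pi$ does not lie in a direction, three directions are excluded from the sum, and
$$t(\Pi)=\tfrac14h^2\bigl(8\theta-\nu(1+\theta)\bigr).$$
Here $\nu$ counts the vectors of $w+\Pi$ that are parallel to a nonzero vector of $\Pi$. It is $0$ for type $G$ and $2$ for types $T$ and $C$.

It remains to find $t(W)$. If $W$ lies on the graph, then it lies in $H$ with probability $g_3$, and in that event $\chi(w)=1$. A graph with $a=0$ is a direction, while a graph with $a\ne0$ contains no two parallel nonzero vectors. Hence $t(W)=0$ for types $T$ and $C$. For type $L$, each of $r$ directions $U$ admits exactly one $(a,b)$, so $t(W)=hg_3$.

For type $G$, take a basis $z_1,z_2,z_3$ of $W$. It satisfies an $\mathbb F_r$-linear relation $\sum\beta_iz_i=0$, unique up to a scalar. The $\beta_i$ are nonzero and not all equal. So $(\sqrt{\beta_i})$ is not proportional to $(\beta_i)$, and $z^*=\sum\sqrt{\beta_i}\,z_i$ is nonzero. For any $U$, $a$ and $b$,
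$$\sum_i\beta_i\bigl(y_i+a\xi_i^2+b\xi_i\bigr)=a\,\xi(z^*)^2.\tag{3}$$
A graph containing $W$ has $a\ne0$, so $U$ must be the direction of $z^*$.

For this $U$, type $G$ ensures that $\xi(W)$ has dimension at least two. Two of the $\xi_i$ are therefore independent. Exactly one $(a,b)$ fits those two basis vectors, and (3) shows that it also fits the third. Thus $t(W)=h^2g_3$.

Substituting these values in (2) gives row P.

**Families A and B.** In both, $t(J)=0$ unless $J$ lies in a direction $U_0$.

In A, the conditional mean of $\chi(z)$ is $-\theta$ for nonzero $z\in U$, and zero for $z\notin U$. For $J\subset U_0$ with $w\notin J$, this gives $t(J)=-\theta$ if $w\in U_0$, and zero otherwise.

In B, $t(J)=g_j\,e_{U_0}(w)$ for $J\subset U_0$ of dimension $j$.

In both families, $t(W)=g_3$ for type $L$. Substitution in (2) gives rows A and B.

**Pairs and closed quadruples in P, A and B.** In all three families, $\Pr(\delta\in H)=g_1/(r+1)$ for every $\delta\ne0$. Every pair therefore has moment
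$$-\frac{1-2h}{v-1}+\frac{2hg_1}{r+1}.$$
A closed quadruple with difference space $\Pi$ has moment
$$1-4h+\frac{12hg_1}{r+1}-8h\Pr(\Pi\subset H).$$
In P, $(r+1)\Pr(\Pi\subset H)$ equals $rh^2g_2$ for collinear quadruples and $(r-2)h^2g_2$ for the others. In A and B, the corresponding values are $g_2$ and $0$. This proves part (b) for these families.

**Family R.** Condition on $U$. A change of coordinates only rescales the uniform variable $c$. Up to an overall sign, the allocation is
$$x(\xi,y)=\psi\bigl(c(\xi+\xi_0)y+\sigma\xi\bigr)\,\bigl(1-2\cdot\mathbf 1\{\xi=\xi_0\}\bigr),$$
with $\xi_0$ and $\sigma$ uniform in $\mathbb F_r$. Let $S$ have even size and sum $w\ne0$. Averaging over $\sigma$ gives moment zero unless $U$ is the direction of $w$.

Take that $U$. For a pair, or a quadruple of type $T$ or $L$, every line parallel to $U$ contains an even number of points of $S$. The last factor then cancels, and averaging over $\xi_0$ gives zero.

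For types $G$ and $C$, the four $\xi_i$ are distinct, and the conditional moment is
$$-2h\sum_{j=1}^4\mathbb E_c\,\psi\Bigl(c\sum_i(\xi_i+\xi_j)y_i\Bigr).$$
Because $\sum_i\xi_i=0$, the inner sum is the determinant that tests collinearity of the three points other than the $j$th. The expression is therefore $8h\theta$ for type $G$ and $-2h(1-3\theta)$ for type $C$. Dividing by $r+1$ gives row R.

For a closed quadruple with differences $\alpha,\beta$, the first factor contributes $\mathbb E_c\,\psi(c\det(\alpha,\beta))$. This is $1$ in the collinear case and $-\theta$ otherwise. The second factor contributes $1$ if $U$ is parallel to a side, and $1-8h$ if not. The collinear and noncollinear moments are thus
$$\frac{1+r(1-8h)}{r+1}\qquad\text{and}\qquad-\theta\,\frac{3+(r-2)(1-8h)}{r+1},$$
so $e_{\rm R}=1+O(h)$.

**Family K.** Pairs and open quadruples have moment zero, by Section 3.1. By (1), a closed quadruple has moment
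$$\frac{-1-\mathbb E_c\,\psi(c\det(\alpha,\beta))}{v/2-2}.$$
This is $O(h^2)$, and $e_{\rm K}=-(1+\theta)/(v/2-2)$. ∎
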